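# Sharp barriers for multi-step coarse propagators in parareal algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimized two-step coarse propagators make the parareal algorithm converge very fast for self-adjoint parabolic problems. We determine what such optimization can achieve when advection dominates. We consider all time-invariant two-level iterations that use $d$ linear solves per coarse step, with arbitrary memory and coefficients, and whose fine propagator runs over $q$ coarse intervals. On the sector $\Re s>\eta|\Im s|$, the least $q$ that permits a fixed convergence factor below one, uniformly in the final time, has exact order $\eta^{-(2d+1)/(2d)}$. For advection–diffusion with Péclet number $P$, it has exact order $P^{(2d+1)/(2d-1)}$. The single-step Gauss method with overlap attains both orders, so additional steps and optimized coefficients gain at most a constant factor. The proof rests on a quantitative form of the Daniel–Moore barrier. We also bound the effect of polynomial acceleration, and show that multi-step parareal can converge uniformly in the step size and the final time if and only if the semigroup is bounded analytic.

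## 1. Introduction

Parallel-in-time algorithms aim to remove the sequential bottleneck of time stepping. In the parareal algorithm [21] and in multigrid-reduction-in-time (MGRIT) [9], an accurate fine propagator (FP) runs in parallel on many subintervals, and a cheap coarse propagator (CP) passes corrections from one subinterval to the next. These algorithms are very effective for diffusion. Their deterioration for advection-dominated problems is a long-standing difficulty of the field [7, 14].

Since the CP governs the convergence, it is natural to optimize it. Jin, Lin and Zhou [17] constructed single-step CPs with convergence factor about $0.014$. Li, Lin, Zhang and Zhou [20] asked whether multi-step CPs can do substantially better. They introduced a two-step parareal algorithm, reached the factor $0.0064$, and proposed the extension to more steps. These analyses, and the subsequent ones for multi-step FPs [1] and semilinear problems [19], assume a self-adjoint operator. On the imaginary axis, the bound of [20] exceeds one.

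For other operators, there are tight convergence criteria for a given CP [13, 24, 10], and lower bounds for CPs obtained by rediscretization [6, 7]. They leave open the possibility that a better optimized CP of the same cost would succeed. This leads to the following question: *for which problems, and at what cost, can any multi-step CP make the parareal algorithm converge fast?*

In this work, we answer this question for linear autonomous problems with an exact FP, measuring convergence uniformly in the final time. The cost has two parts: the number $d$ of sequential solves per coarse step, and the number $q$ of coarse intervals covered by each fine solve, which we call the overlap. The algorithm of [20] has $d=1$ and $q=2$.

Our main result, Theorem 8, identifies the least overlap $q^*$ for which some iteration reaches a prescribed factor below one:
$$
q^*\asymp\eta^{-\frac{2d+1}{2d}}\ \text{ on the sector }\Re s>\eta|\Im s|,\qquad q^*\asymp P^{\frac{2d+1}{2d-1}}\ \text{ at Péclet number }P.
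$$
The lower bound allows any number of steps and complex coefficients tuned to the problem. It assumes neither A-stability nor order conditions. The upper bound is attained by a single-step CP. Theorem 9 extends the limitation to iteration-dependent CPs and polynomial acceleration. Theorem 1 shows, in any Banach space, that uniform convergence is possible exactly for bounded analytic semigroups.

The argument draws on several earlier ideas. Overlapping parareal is due to Gander, Kwok and Zhang [11], and the use of generating functions follows [13, 12]. We test the iteration on the characteristic components, whose role in MGRIT was identified in [7]. We show that convergence forces a pole of the coarse solver to follow these components, and that stability limits how closely it can do so. The latter statement, Theorem 6, is a finite-frequency form of the second Dahlquist barrier [3] and of the Daniel–Moore theorem, which was proved with order stars in [25]; see [16] for related accuracy barriers. Our proof uses an energy inequality in the spirit of [4]. Theorem 1 is akin to Kato's characterization of analytic semigroups [18].

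Section 2 collects preliminaries. Section 3 describes the multi-step algorithm and derives error estimates. Section 4 proves the barriers and their sharpness, and Section 5 applies them to advection problems. Throughout, $\mathbb D$ is the open unit disc. The positive constants $c,C$ are absolute, and $c_d,C_d$ depend only on $d$.

## 2. Preliminaries

Let $-A$ generate a bounded $C_0$-semigroup on a complex Banach space, and consider
$$
u'(t)+Au(t)=f(t),\qquad u(0)=u_0 .
$$
Let $\Delta T$ be the coarse step and $T_n=n\Delta T$ for $0\le n\le N_c$. As in the optimization in [20], the FP is the exact solver. It propagates errors over one coarse step by $F=e^{-\Delta TA}$.

The variable $s$ stands for a spectral value of $\Delta TA$. For $0<\eta\le1$ and $P\ge1$, we use the regions
$$
\Sigma_\eta=\{\Re s>\eta|\Im s|\},\qquad \Pi_P=\{\Re s>(\Im s)^2/P\},\qquad D_P=\{\Re s>|s|^2/P\}.
$$
They describe sectorial operators, advection–diffusion and upwind advection, respectively; see Section 5. For $a\ge0$ and $\rho>0$, let $D(a,\rho)=\{|s-a-\rho|<\rho\}$. Since $\sqrt{1+\eta^2}\le1+\eta^2/2$, we have
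$$
D(\rho\eta^2/2,\rho)\subset\Sigma_\eta\quad\text{for all }\rho>0,\qquad D(0,P/2)=D_P\subset\Pi_P. \tag{2.1}
$$

The stability function of the $d$-stage Gauss method is the diagonal Padé approximant $R_G(s)=V_d(-s)/V_d(s)$ of $e^{-s}$. Here $V_d$ has degree $d$, $V_d(0)=1$, and
$$
V_d(s)e^{-s}-V_d(-s)=\pm\frac{s^{2d+1}}{(2d)!}\int_0^1t^d(1-t)^de^{-ts}\,dt .
$$
For $\Re s\ge0$, we have $V_d(s)\ne0$ and $|R_G(s)|\le1$ [15, Chapter IV]. Moreover, $|V_d(iy)|^2$ is a polynomial in $y^2$ with positive coefficients, by a classical identity for Bessel polynomials [22, §10.49(iv)]. Hence $|V_d|\ge1$ on the right half-plane, and there
$$
|e^{-s}-R_G(s)|\le\min\{2,\kappa_d|s|^{2d+1}\},\qquad \kappa_d=\frac{(d!)^2}{(2d)!\,(2d+1)!}\le\frac{(2d^2)^{-d}}{2d+1}. \tag{2.2}
$$
The last inequality follows from $(d+j)(2d+1-j)\ge2d^2$ for $1\le j\le d$.

## 3. Multi-step parareal algorithm

### 3.1. Algorithm description

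Let $p_0,\dots,p_q$ be polynomials of degree at most $d$, and put $R_j=-p_j/p_q$.

**Algorithm 1** ($q$-step parareal). Keep $U_n^k=u(T_n)$ for $n<q$, and choose the other $U_n^0$ arbitrarily. For $k=0,1,\dots$:

1. In parallel for all $n$, run the FP from the value $U_n^k$ at $T_n$, and record its values $\widetilde U_{n,j}^k$ at $T_{n+j}$ for $0\le j\le q$.
2. Sequentially in $n$, compute
$$
U_{n+q}^{k+1}=\widetilde U_{n,q}^k+\sum_{j=0}^{q-1}R_j(\Delta TA)\big(U_{n+j}^{k+1}-\widetilde U_{n,j}^k\big).
$$

For $q=1$, this is the classical algorithm. For $q=2$ and $d=1$, it is the iteration of [20], whose half step is our $\Delta T$. If $R_{q-1}=R$ and all other $R_j$ vanish, it is the algorithm of [11], which we call *the CP $R$ with overlap $q$*.

The errors $e_n^k=U_n^k-u(T_n)$ satisfy
$$
e_{n+q}^{k+1}-\sum_{j<q}R_j(\Delta TA)e_{n+j}^{k+1}=\Big(F^q-\sum_{j<q}R_j(\Delta TA)F^j\Big)e_n^k. \tag{3.1}
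$$
Thus one iteration multiplies the generating function $\sum_ne_n^kz^n$ by $E(z,\Delta TA)$, with the symbol
$$
E(z,s)=\frac{z^q\sum_{j=0}^qp_j(s)e^{-js}}{\sum_{j=0}^qp_j(s)z^{q-j}}. \tag{3.2}
$$

### 3.2. Error estimation

Let $\mathcal E$ be the map $e^k\mapsto e^{k+1}$, and let $\|\mathcal E\|$ be its operator norm for $\max_{q\le n\le N_c}\|e_n\|$. By [8, Theorem II.4.6], our semigroup is bounded analytic if and only if
$$
\sup_{r>0,\ b\in\mathbb R\setminus\{0\}}|b|\,\|(A+r-ib)^{-1}\|<\infty. \tag{3.3}
$$
In that case, $M_A=\sup_{t>0}t^2\|A^2e^{-tA}\|$ is finite.

**Theorem 1.** *(i) If the semigroup is bounded analytic, then backward Euler with overlap $q$ satisfies $\|\mathcal E\|\le M_A/q$ for all $\Delta T$ and $N_c$.*

*(ii) Otherwise, for every $q$ and all $R_j$ that are bounded on the right half-plane,*
$$
\sup_{\Delta T>0,\ N_c}\|\mathcal E^k\|\ge1\qquad\text{for every }k\ge1 .
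$$

*Proof.* (i) Let $B=\Delta TA$ and $R=(I+B)^{-1}$. On the dense domain of $A^2$,
$$
F-R=-R\int_0^1tB^2e^{-tB}\,dt,\qquad R^{n+1}=\int_0^\infty\frac{\tau^ne^{-\tau}}{n!}e^{-\tau B}\,d\tau .
$$
The weights $\tau^ne^{-\tau}/n!$ sum to one. Therefore (3.1) gives
$$
\|\mathcal E\|\le\sum_{n\ge0}\|R^nF^{q-1}(F-R)\|\le\int_0^1\!\!\int_0^\infty\frac{M_A\,t\,d\tau\,dt}{(\tau+t+q-1)^2}=\int_0^1\frac{M_A\,t\,dt}{t+q-1}\le\frac{M_A}q .
$$

(ii) Since (3.3) fails, there are $r_m>0$, $b_m\neq0$ and unit vectors $v_m$ with $\|(A+r_m-ib_m)v_m\|=o(|b_m|)$. The Hille–Yosida estimate forces $r_m=o(|b_m|)$, so $\|(A-ib_m)v_m\|=o(|b_m|)$. We may assume that all $b_m$ have the same sign.

The function $e^{-qs}-\sum_{j<q}R_j(s)e^{-js}$ does not vanish identically, because $e^{-s}$ is not algebraic. Choose a real $y\ne0$, of the sign of $b_m$, such that this function is nonzero at $iy$. Then (3.2) gives $E(e^{iy},iy)=1$.

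With $\Delta T=y/b_m$, we have $(\Delta TA-iy)v_m\to0$. Each of $F-e^{-iy}$ and $R_j(\Delta TA)-R_j(iy)$ is a uniformly bounded operator times $\Delta TA-iy$. For fixed $N_c$, the blocks of $\mathcal E^k$ are polynomials in the uniformly bounded operators $F$ and $R_j(\Delta TA)$. Hence, on scalar sequences times $v_m$, the map $\mathcal E^k$ acts asymptotically as it does for the scalar problem $s=iy$. Letting $m\to\infty$ and then $N_c\to\infty$, we find that the supremum in (ii) is at least the sum of the moduli of the Taylor coefficients of $E(\cdot,iy)^k$. This sum is at least $|E(e^{iy},iy)|^k=1$. ∎

The rest of the paper quantifies how the cost grows as analyticity is lost.

### 3.3. General iterations and their convergence factor

Our lower bounds apply to a class much larger than Algorithm 1. Let $\mathcal C(q,d)$ consist of all symbols
$$
E(z,s)=\frac{N(z,s,e^{-s})}{Q(z,s)}\qquad\text{with}\qquad N(z,s,1/z)=Q(z,s). \tag{3.4}
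$$
Here $N(z,s,w)$ and $Q(z,s)$ are complex polynomials of degree at most $d$ in $s$, and $N$ has degree at most $q$ in $w$. The degree in $z$, which is the memory of the method, is unrestricted.

The symbol (3.2) belongs to this class. More generally, consider an update $U^{k+1}=U^k+\mathcal Br^k$, where $r^k$ is the residual of the fine equations. Suppose that $\mathcal B$ repeats the same linear operations at every coarse step and stores finitely many vectors. Suppose also that it uses $d$ shifted solves or multiplications with $A$ per step, and applies $F$ only outside its sequential recursions, at most $q-1$ times in succession. By Cramer's rule, the symbol of $\mathcal B$ has degree at most $d$ in $s$ and a denominator free of $e^{-s}$. Thus $E=1-\mathcal B\,(1-ze^{-s})\in\mathcal C(q,d)$. This covers Runge–Kutta, multi-step and general linear CPs, as well as two-level MGRIT with weighted relaxation.

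For an open set $\Sigma$ in the right half-plane, define the convergence factor
$$
\gamma(E,\Sigma)=\sup_{s\in\Sigma}\ \sup_{z\in\mathbb D}|E(z,s)| .
$$
We set $\gamma=\infty$ if $Q(0,s)=0$ for some $s\in\Sigma$, since the coarse step is then not solvable. For a scalar problem, $\sup_z|E(z,s)|^k$ is the supremum over $N_c$ of the $\ell^2$ operator norm of $k$ iterations. For the two-step algorithm, $\gamma$ is at most the supremum over $\Sigma$ of the quantity $\gamma_e$ optimized in [20]. Our lower bounds therefore apply to that quantity as well.

Stability of the CP on $\Sigma$ is a consequence of convergence.

**Lemma 2.** *If $\gamma(E,\Sigma)<\infty$, then, after cancelling the common factors of $N$ and $Q$, we have $Q\ne0$ on $\mathbb D\times\Sigma$.*

*Proof.* Cancellation preserves (3.4), the degree bounds and $\gamma$. Suppose that an irreducible factor $Q_1$ of $Q$ vanishes at $(z_0,s_0)\in\mathbb D\times\Sigma$. Since $Q_1(0,s_0)\ne0$, the zero set of $Q_1$ contains an algebraic branch $z(s)\in\mathbb D$ over an open subset of $\Sigma$. Boundedness of $E$ gives $N(z(s),s,e^{-s})=0$. Since $e^{-s}$ is not algebraic, the coefficient of each power of $w$ in $N$ vanishes on this branch. Thus $Q_1$ divides $N$, a contradiction. ∎

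We always assume that this cancellation has been made. For the upper bounds, let $E_G\in\mathcal C(q,d)$ be the symbol of the Gauss CP with overlap $q$.

**Proposition 3.** *For $z\in\mathbb D$ and $x=\Re s>0$,*
$$
|E_G(z,s)|\le3e^{-(q-1)x}\,\frac{|1+s|^2}{x}\,\min\{2,\kappa_d|s|^{2d+1}\}.
$$

*Proof.* By (3.2), $|E_G|\le e^{-(q-1)x}|e^{-s}-R_G(s)|/(1-|R_G(s)|)$. By (2.2), $|R_G(1)|\le e^{-1}+1/12<1/2$. With $\varrho=|s-1|/|s+1|$, the Schwarz–Pick lemma yields
$$
1-|R_G(s)|\ge\frac{1-|R_G(1)|}{1+|R_G(1)|}\cdot\frac{1-\varrho}{1+\varrho}\ge\frac{1-\varrho^2}{12}=\frac{x}{3|1+s|^2}.
$$
The claim now follows from (2.2). ∎

## 4. Limits of optimizing CPs

By (2.1), it suffices to prove lower bounds on a disc. In Sections 4.1–4.3, we write $D=D(a,\rho)$ and denote its centre by $s_c=a+\rho$.

### 4.1. Location of the poles

For $s,\sigma\notin D$, the Green function of the exterior of $D$ is
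$$
G(s,\sigma)=\log|b_\sigma(s)|\ge0,\qquad b_\sigma(s)=\frac{\rho^2-(s-s_c)\overline{(\sigma-s_c)}}{\rho\,(s-\sigma)} .
$$
Let $x_s=\operatorname{dist}(s,D)$, and let $s'$ be the reflection of $s$ in $\partial D$. Then $|b_\sigma(s)|=(1+x_s/\rho)\,|s'-\sigma|/|s-\sigma|$. The vector $s-s'$ points radially outwards and has length at most $2x_s$. The component of $\sigma-s$ in that direction is at most $x_\sigma$. The triangle inequality and the expansion of $|s'-\sigma|^2$ give, respectively,
$$
G(s,\sigma)\le\frac{x_s}\rho+\frac{2x_s}{|s-\sigma|}, \tag{4.1}
$$
$$
G(s,\sigma)\le\frac{x_s}\rho+\frac12\log\Big(1+\frac{4x_s(x_s+x_\sigma)}{|s-\sigma|^2}\Big). \tag{4.2}
$$

By (3.4), $E(e^s,s)=1$ unless $Q(e^s,s)=0$. The next lemma shows that $E$ can drop quickly from this value only if the overlap is large or a pole is nearby.

**Lemma 4.** *Let $\rho\ge64d$, $E\in\mathcal C(q,d)$ and $\gamma(E,D)\le\gamma$, where $0<\gamma<\infty$. Let $\Re s_*<0$, $|s_*-a|\le8d$ and $z=e^{s_*}$. Let $\sigma_j$ be the zeros of $Q(z,\cdot)$, counted with multiplicity. Then, with an absolute constant $C_0$,*
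$$
\log(1/\gamma)\le C_0\,q\,x_{s_*}+\sum_jG(s_*,\sigma_j).
$$

*Proof.* By Lemma 2, all $\sigma_j$ lie outside $D$. We may assume $\sigma_j\ne s_*$, so that $E(z,s_*)=1$. Put $p=Q(z,\cdot)$, $m=d+1$, $r_0=64d$ and $\|p\|=\max_{|s-a|\le r_0}|p(s)|$.

*Step 1: growth of the numerator.* Let $|w|=e^{-a-m}$. The equation $e^{-s}=w$ has $d+1$ solutions, spaced $2\pi$ apart, on the segment $\Re s=a+m$, $|\Im s|\le\pi m$. This segment lies in $D\cap\{|s-a|\le r_0\}$, so $|N(z,s,w)|\le\gamma\|p\|$ at these solutions. For $|s-a|\le r_0$, Lagrange interpolation in $s$ gives
$$
|N(z,s,w)|\le\gamma\|p\|\sum_{j=0}^d\frac{(2r_0)^d}{(2\pi)^d\,j!\,(d-j)!}\le\gamma\|p\|e^{2r_0/\pi}.
$$
Since $N$ has degree at most $q$ in $w$, the maximum principle then yields
$$
|N(z,s,e^{-s})|\le\gamma\|p\|\,e^{2r_0/\pi+q(r_0+m)}\qquad\text{for }|s-a|\le r_0 .
$$

*Step 2: a circle that avoids the poles.* For $r\in[r_0/2,r_0]$, consider the ratio of the maximum of $|s-\sigma_j|$ on $|s-a|\le r_0$ to its minimum on $|s-a|=r$. If $|\sigma_j-a|>2r_0$, this ratio is at most $3$. Otherwise it is at most $3r_0/\big|r-|\sigma_j-a|\big|$, whose logarithm has mean at most $\log(12e)$ over $r$. Hence, for some such $r$, we have $|p|\ge(12e)^{-d}\|p\|$ on $|s-a|=r$. By Step 1,
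$$
|E(z,s)|\le\gamma e^{C_0qd}\qquad\text{for }|s-a|=r .
$$

*Step 3: harmonic measure.* The domain $\Omega=\{|s-a|<r\}\setminus\overline D$ is bounded by two circular arcs. They meet at points $t_\pm$ with interior angle at least $\pi/2$. The harmonic measure $\omega$ of the arc $|s-a|=r$ is an affine function of $\arg\frac{s-t_+}{s-t_-}$, with slope at most $2/\pi$ in modulus. Thus $|\nabla\omega|\le8/(\pi r)$ for $|s-a|\le r/2$. Since $a\in\partial D$ and $|s_*-a|\le r/4$, the shortest segment from $s_*$ to $\partial D$ stays in this range. Therefore $\omega(s_*)\le8x_{s_*}/(\pi r)\le x_{s_*}/d$.

The meromorphic function $E(z,\cdot)$ is bounded in $D$, so it has no poles on $\overline D$. Consequently $h=E(z,\cdot)/\prod_{\sigma_j\notin\overline D}b_{\sigma_j}$ is holomorphic near $\overline\Omega$. It satisfies $|h|\le\gamma$ on $\partial D$ and $|h|\le\gamma e^{C_0qd}$ on the other arc. The maximum principle for $\log|h|$ gives
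$$
-\sum_jG(s_*,\sigma_j)=\log|h(s_*)|\le\log\gamma+C_0qd\,\omega(s_*)\le\log\gamma+C_0q\,x_{s_*}.\qquad∎
$$

### 4.2. An accuracy barrier

The zeros of $Q(z,\cdot)$ may oscillate rapidly and exchange places as $z$ varies. We control them by realizing them through the eigenvalues of a matrix function. Call a bounded holomorphic function $L:\mathbb D\to\mathbb C^{d\times d}$ *positive real* if $L+L^*\ge0$ almost everywhere on the unit circle.

**Lemma 5.** *Let $Q$ have degree at most $d$ in $s$ and no zeros in $\mathbb D\times D$. Let $r,\theta\in(0,1)$. There is a positive real $L$ such that, for almost every $y$ and every zero $\sigma$ of $Q(re^{iy},\cdot)$, the number $\rho\big(1-\theta\rho/(s_c-\sigma)\big)$ is an eigenvalue of $L(e^{iy})$.*

*Proof.* The polynomial $\zeta\mapsto\zeta^dQ(rz,s_c-\rho/\zeta)/Q(rz,s_c)$ is monic of degree $d$, with coefficients holomorphic for $|z|<1/r$. Its nonzero roots are the numbers $\rho/(s_c-\sigma)$, which have modulus at most one. Let $\Gamma(z)$ be its companion matrix. Following Rota's construction [23], put
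$$
W(z)=\sum_{n\ge0}\theta^{2n}(\Gamma(z)^n)^*\Gamma(z)^n,\qquad|z|=1 .
$$
The series converges uniformly, by Cauchy's formula for $\Gamma^n$ on $|\zeta|=\theta^{-1/2}$. Hence $W$ is continuous, $W\ge I$, and $\theta^2\Gamma^*W\Gamma=W-I$.

By the matrix spectral factorization theorem [26], a bounded and uniformly positive definite matrix function on the circle can be written as $W=Y^*Y$ almost everywhere, with $Y$ and $Y^{-1}$ bounded and holomorphic in $\mathbb D$. Then $M=\theta Y\Gamma Y^{-1}$ satisfies $M^*M\le I$ on the circle. Take $L=\rho(I-M)$. ∎

**Theorem 6.** *For each $d$ there are $\delta_0\in(0,1]$ and $c_d>0$ with the following property. Let $L$ be a positive real $d\times d$ function and $0<\delta\le\delta_0$. Suppose that, for almost every $y\in[-\delta,\delta]$, the matrix $L(e^{iy})$ has an eigenvalue within distance $\varepsilon>0$ of $-iy$. Then*
$$
\varepsilon\ge c_d\,\delta^{2d+1}.
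$$

*Proof.* We may assume $\varepsilon\le\delta$. Let $I=[-\delta,\delta]$. Selecting from a countable dense set of unit vectors, we obtain a measurable $v:I\to\mathbb C^d$ with $|v(y)|=1$ and $|(L(e^{iy})+iy)v(y)|\le2\varepsilon$ almost everywhere. For $\varphi\in L^2(I)$, put
$$
u_\varphi(t)=\int_I\varphi(y)v(y)e^{-iyt}\,dy,\qquad H(\varphi)=2\Re\sum_{k\le0}\langle u_\varphi'(k),u_\varphi(k)\rangle .
$$

*Step 1: an energy inequality.* Let $L$ act on sequences by convolution with its Taylor coefficients, and let $u=(u_\varphi(k))_{k\in\mathbb Z}$. By Parseval's identity, $\|u\|_{\ell^2}=\sqrt{2\pi}\|\varphi\|$, and $Lu$ differs from $(u_\varphi'(k))_k$ by at most $2\varepsilon\sqrt{2\pi}\|\varphi\|$ in $\ell^2$. Let $u^-$ be $u$ with its entries for $k>0$ replaced by zero. Since the convolution is causal and $L$ is positive real,
$$
\Re\sum_{k\le0}\langle(Lu)_k,u_k\rangle=\Re\langle Lu^-,u^-\rangle_{\ell^2}\ge0 .
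$$
Thus $H(\varphi)\ge-8\pi\varepsilon\|\varphi\|^2$. Also $|H(\varphi)|\le4\pi\delta\|\varphi\|^2$. The Hermitian form $H(\varphi)+8\pi\varepsilon\|\varphi\|^2$ therefore defines an operator $S$ on $L^2(I)$ with $0\le S\le12\pi\delta$.

Put $w_\varphi(t)=S^{1/2}(e^{-iyt}\varphi)$. Multiplying $\varphi$ by $e^{-iyt}$ shifts $u_\varphi$ by $t$, so
$$
\int_{-1}^0H(e^{-iyt}\varphi)\,dt=\int_{-\infty}^0\frac{d}{dt}|u_\varphi(t)|^2\,dt=|u_\varphi(0)|^2 .
$$
Consequently,
$$
\int_{-1}^0\|w_\varphi(t)\|^2\,dt=|u_\varphi(0)|^2+8\pi\varepsilon\|\varphi\|^2. \tag{4.3}
$$
The bound on $S$ gives, for all $n\ge0$ and all real $t$,
$$
\|w_\varphi^{(n)}(t)\|\le\sqrt{24\pi}\,\delta^{n+1}\|\varphi\|_\infty. \tag{4.4}
$$

*Step 2: a test function with little energy.* Choose a component $v_l$ with $\int_I|v_l|^2\ge2\delta/d$. The equation $u_\varphi(0)=0$ consists of $d$ linear conditions. Hence it has a solution
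$$
\varphi(y)=g(y/\delta)\,\overline{v_l(y)},
$$
where $g$ is a polynomial of degree at most $d$ whose coefficient vector has norm one. By (4.3), $\int_{-1}^0\|w_\varphi\|^2\le C_d\,\varepsilon\delta$. By (4.4), the Taylor polynomial of $w_\varphi$ of degree $d$ at $0$ differs from $w_\varphi$ by at most $C_d\delta^{d+2}$ on $[-1,0]$. The coefficients of a polynomial of degree $d$ are controlled by its $L^2(-1,0)$ norm, so
$$
\|S^{1/2}(y^n\varphi)\|=\|w_\varphi^{(n)}(0)\|\le C_d\big(\sqrt{\varepsilon\delta}+\delta^{d+2}\big),\qquad0\le n\le d .
$$

Now let $\psi=\overline{g(y/\delta)}\,\varphi$. It is a combination of the functions $\delta^{-n}y^n\varphi$, $n\le d$, with bounded coefficients. This bounds $w_\psi(0)$, and (4.4) with $n=1$ extends the bound to $[-1,0]$. By (4.3),
$$
|u_\psi(0)|\le\max_{-1\le t\le0}\|w_\psi(t)\|\le C_d\big(\delta^{-d}\sqrt{\varepsilon\delta}+\delta^2\big). \tag{4.5}
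$$

*Step 3: a lower bound.* The $l$-th component of $u_\psi(0)$ equals $\int_I|g(y/\delta)|^2|v_l(y)|^2\,dy$. Since $|v_l|\le1$, the set where $|v_l|^2\ge1/(2d)$ has measure at least $\delta/d$. By the Remez inequality, $|g(y/\delta)|\ge c_d$ outside a set of measure $\delta/(2d)$. Thus $|u_\psi(0)|\ge c_d\delta$. For small $\delta_0$, the term $\delta^2$ in (4.5) can be absorbed. We obtain $\sqrt{\varepsilon\delta}\ge c_d\delta^{d+1}$, which is the claim. ∎

*Remark 1.* The exponent $2d+1$ corresponds to the Daniel–Moore bound $2d$ on the order of an A-stable method with $d$ poles. That asymptotic statement would not suffice here, because an optimized CP need not satisfy any order condition. The CP of [20], for instance, is not even of first order. Theorem 6 is uniform in the number of steps and assumes no regularity of the eigenvalue.

### 4.3. Lower bounds on a disc

**Theorem 7.** *Let $E\in\mathcal C(q,d)$ and $\gamma=\gamma(E,D(a,\rho))$.*

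*(i) For all $a\ge0$ and $\rho>0$,*
$$
\min\{1,\log(1/\gamma)\}\le C_d\,q\big(a+q^{-2/(2d+1)}/\rho\big).
$$

*(ii) If $a\le d$ and $\rho\ge64d$, then $\log(1/\gamma)\le Cq\,(a+d^2/\rho)$.*

*Proof.* We may assume $\gamma<1$. Note that $\gamma>0$, since $N\not\equiv0$ and $e^{-s}$ is not algebraic.

(i) Put
$$
\ell=\min\{1,\log(1/\gamma)\},\qquad\delta=\delta_0q^{-1/(2d+1)},\qquad\xi=a+\delta^2/\rho .
$$
Suppose that $\ell\ge C_*q\xi$, where $C_*$ is a large constant depending only on $d$. Then $\xi\le1/(C_*q)$ and $\rho\ge C_*q\delta^2\ge C_*\delta_0^2$. For large $C_*$, we therefore have $\rho\ge64d$ and
$$
\varepsilon:=\frac{8d+7}{C_*q}\le\delta .
$$

Let $|y|\le\delta$ and $s_*=-\xi+iy$. Then $|s_*-a|\le3$ and $x_{s_*}\le\xi+a+\delta^2/(2\rho)\le2\xi$. Lemma 4 and (4.1) give
$$
\ell\le2\xi(C_0q+1)+\sum_j\frac{4\xi}{|s_*-\sigma_j|}.
$$
For large $C_*$, the first term on the right is at most $\ell/2$. Hence $Q(e^{-\xi+iy},\cdot)$ has a zero $\sigma$ with
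$$
|s_*-\sigma|\le\frac{8d\xi}\ell\le\frac{8d}{C_*q}.
$$
Put $\mu=a-\sigma$. Then $|\mu+iy|\le2\xi+8d/(C_*q)$, and in particular $|\mu|\le2\delta$. Also $|\rho+\mu|\ge\rho$, because $\sigma\notin D$.

Apply Lemma 5 with $r=e^{-\xi}$ and $\theta=1-\xi/\rho$. For almost every $|y|\le\delta$, the matrix $L(e^{iy})$ has the eigenvalue
$$
\lambda=\frac{\rho(\mu+\xi)}{\rho+\mu}=\mu+\frac{\rho\xi-\mu^2}{\rho+\mu}.
$$
It satisfies $|\lambda-\mu|\le\xi+4\delta^2/\rho\le5\xi$, and so $|\lambda+iy|\le\varepsilon$. Theorem 6 yields
$$
\frac{8d+7}{C_*q}\ge c_d\delta^{2d+1}=\frac{c_d\delta_0^{2d+1}}q,
$$
which is false for large $C_*$. Thus $\ell<C_*q\xi$, and (i) follows.

(ii) Let $0<t<1/2$ and $z=e^{-t}$. The points $s_k=-t+2\pi ik$, $|k|\le d$, satisfy $e^{s_k}=z$ and $|s_k-a|\le8d$. Their distance from $D$ is at most $\xi:=a+t+2\pi^2d^2/\rho$. Discard $s_k$ if $|\Im(s_k-\sigma_j)|<\pi$ for some zero $\sigma_j$ of $Q(z,\cdot)$. Each zero discards at most one point, so at least $d+1$ points remain.

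Fix a zero $\sigma$ and write $y=\Im(s_k-\sigma)$. The logarithmic term in (4.2) is at most
$$
\phi(y)=\begin{cases}\frac12\log(1+16\xi^2/y^2),&x_\sigma\le3\xi,\\[1mm] \frac{16}3\,\xi x_\sigma\big/\big(y^2+\frac49x_\sigma^2\big),&x_\sigma>3\xi.\end{cases}
$$
In the second case, we used $|s_k-\sigma|\ge\max\{|y|,2x_\sigma/3\}$. In both cases, $\phi$ decreases with $|y|$ and $\int_{\mathbb R}\phi\le8\pi\xi$. Its sum over the remaining points is thus at most $\pi^{-1}\int_{\mathbb R}\phi\le8\xi$.

Summing over the zeros and averaging over the remaining points, we find one point with $\sum_jG(s_k,\sigma_j)\le d\xi/\rho+8\xi\le9\xi$. Lemma 4 gives $\log(1/\gamma)\le(C_0q+9)\xi$. Finally, let $t\to0$. ∎

### 4.4. Optimal overlap and acceleration

We can now prove the main result.

**Theorem 8.** *Let $\Sigma$ be one of the regions $\Sigma_\eta$, $\Pi_P$ and $D_P$. Put*
$$
(\Lambda,\beta)=\begin{cases}\big(\eta\,q^{2d/(2d+1)},\ 2d+1\big),&\Sigma=\Sigma_\eta,\\[1mm] \big(P^{-1}q^{(2d-1)/(2d+1)},\ d+\tfrac12\big),&\Sigma=\Pi_P\text{ or }D_P .\end{cases}
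$$

*(i) Every $E\in\mathcal C(q,d)$ satisfies $\min\{1,\log(1/\gamma(E,\Sigma))\}\le C_d\Lambda$.*

*(ii) For $q\ge2$, the Gauss CP with overlap $q$ satisfies $\gamma(E_G,\Sigma)\le C_d\Lambda^{-\beta}$.*

*Consequently, for $\gamma_0\in(0,1)$, the least $q$ for which some $E\in\mathcal C(q,d)$ has $\gamma(E,\Sigma)\le\gamma_0$ satisfies*
$$
q^*\asymp\eta^{-\frac{2d+1}{2d}}\ \text{ for }\Sigma_\eta,\qquad q^*\asymp P^{\frac{2d+1}{2d-1}}\ \text{ for }\Pi_P\text{ and }D_P,
$$
*with constants that depend only on $d$ and $\gamma_0$.*

*Proof.* For (i), apply Theorem 7(i) to the discs in (2.1), taking $\rho=q^{-1/(2d+1)}/\eta$ in the sector.

For (ii), let $x=\Re s$. Treating $|s|\le1$ and $|s|\ge1$ separately in Proposition 3, we obtain
$$
|E_G(z,s)|\le24\,e^{-qx/2}\,|s|^{2d+1}/x .
$$
In $\Sigma_\eta$, we have $|s|\le2x/\eta$. Maximizing over $x$ gives the bound $C_d\,\eta^{-(2d+1)}q^{-2d}$. In $\Pi_P\supset D_P$, we have $|s|^2\le x^2+Px$, which gives
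$$
C_d\big(q^{-2d}+P^{d+1/2}q^{-(d-1/2)}\big)\le2C_d\,P^{d+1/2}q^{-(d-1/2)} .
$$
Both bounds are constant multiples of $\Lambda^{-\beta}$. The last assertion follows by solving $\Lambda\asymp1$ for $q$. ∎

*Remark 2.* The number $\Lambda$ is the physical damping, accumulated over the overlap, at the frequency $q^{-1/(2d+1)}$. The theorem says that no CP converges at a faster rate than this damping, up to a constant factor, as long as the damping is small. Sharpness is proved at the threshold $\Lambda\asymp1$. We do not claim that (i) is attained when $\Lambda$ is very small.

The constants in the next result do not depend on $d$.

**Theorem 9.** *Let $\eta\le1/8$ and $P\ge128d$. Every $E\in\mathcal C(q,d)$ satisfies*
$$
\gamma(E,\Sigma_\eta)\ge e^{-C\eta qd},\qquad\gamma(E,D_P)\ge e^{-Cqd^2/P}.
$$
*Conversely, for $2\le q\le1/\eta$ and $2\le q\le P/d$, respectively,*
$$
\gamma(E_G,\Sigma_\eta)\le C\eta^{-2}e^{-c\eta qd},\qquad\gamma(E_G,\Pi_P)\le CPe^{-cqd^2/P}.
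$$

*Proof.* The lower bounds follow from Theorem 7(ii) and (2.1), with $\rho=8d/\eta$ in the sector. For the upper bounds, Proposition 3 and (2.2) give
$$
|E_G(z,s)|\le24\,e^{-x/2}\frac{|s|^2}x\cdot\begin{cases}2^{-d},&|s|\le d,\\ e^{-qx/4},&|s|\ge d.\end{cases}
$$
The factor $e^{-x/2}|s|^2/x$ is at most $C\eta^{-2}$ in $\Sigma_\eta$ and at most $CP$ in $\Pi_P$. If $|s|\ge d$, then $x\ge\eta d/2$ in $\Sigma_\eta$ and $x\ge d^2/(2P)$ in $\Pi_P$. Finally, the restrictions on $q$ give $d\ge\eta qd$ and $d\ge qd^2/P$, respectively. ∎

*Remark 3.* Perform $K$ iterations with possibly different symbols from $\mathcal C(q,d)$, and form any fixed affine combination of the iterates, as in Chebyshev acceleration. The resulting symbol lies in $\mathcal C(Kq,Kd)$. By Theorem 9, reducing the error by a factor $\epsilon$ on $\Sigma_\eta$ requires
$$
K\ge c\,\Big(\frac{\log(1/\epsilon)}{\eta\,q\,d}\Big)^{1/2}.
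$$
Thus neither such acceleration nor iteration-dependent CPs can restore robustness at bounded cost.

## 5. Examples and discussions

### 5.1. Advection–diffusion

Let $A$ be a conforming Galerkin discretization of $-\nu\Delta+b\cdot\nabla$, with $\nabla\cdot b=0$ and zero Dirichlet conditions. For $\|v\|_{L^2}=1$, we have $\Re(Av,v)=\nu\|\nabla v\|^2$ and $|\Im(Av,v)|\le\|b\|_\infty\|\nabla v\|$. The numerical range of $\Delta TA$ therefore lies in $\overline{\Pi_P}$, where
$$
P=\Delta T\,\|b\|_\infty^2/\nu
$$
is the Péclet number of the distance travelled in one coarse step.

The Crouzeix–Palencia theorem [2] bounds the norm of a holomorphic function of a matrix by $1+\sqrt2$ times its supremum on the numerical range. Together with Parseval's identity and Theorem 8(ii), it shows that the Gauss CP with overlap $q\ge C_dP^{(2d+1)/(2d-1)}$ halves the $\ell^2(L^2)$ error in every iteration. This holds for all meshes and final times, without any normality assumption.

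The lower bound holds already for one operator. Let $A=-\nu\partial_x^2-b\partial_x$ on $L^2(0,\infty)$, with $b>0$ and a Dirichlet condition at $0$. If $\Delta T\lambda\in\Pi_P$, then both roots of $\nu k^2+bk+\lambda=0$ have negative real part, so $\lambda$ is an eigenvalue of $A$. Every scalar problem $s\in\Pi_P$ thus occurs on an invariant subspace. Theorem 8(i) applies even when the CP is optimized for the given $\nu$, $b$ and $\Delta T$. The necessary overlap is of order $P^3$ with one solve per step, and $P^{5/3}$ with two.

If the CP is A-stable, the Phragmén–Lindelöf principle shows that the supremum over $\Pi_P$ equals that over $\partial\Pi_P$. The lower bound then also holds for the normal operator on the whole line.

### 5.2. Upwind advection

Let $(Av)_j=b(v_j-v_{j+1})/\Delta x$ on $\ell^2(\mathbb N)$, with $b>0$. The eigenvectors $v_j=\zeta^j$, $|\zeta|<1$, show that the eigenvalues of $\Delta TA$ fill $D_P$ with $P=2b\Delta T/\Delta x$.

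If a coarse step corresponds to $J$ fine steps of unit CFL number, then $P=2J$. For bounded $q$ and $d$, Theorem 8(i) shows that halving the error, uniformly in the final time, takes at least of order $J$ iterations. The sequential coarse sweeps alone then use at least of order $JN_c$ solves, which is the cost of ordinary time stepping.

The successful CPs in [5, 6] follow the characteristics and are not rational functions of $A$ of bounded degree. Our results show that, for two-level time-invariant iterations with bounded overlap, a departure of this kind is necessary.

## 6. Conclusion

We have determined how far multi-step and optimized CPs can extend the parareal algorithm beyond self-adjoint problems. Uniform convergence is possible exactly for bounded analytic semigroups. As advection becomes dominant, the necessary overlap grows with a sharp exponent that depends only on the number of solves per step. More stages lower this exponent, whereas more steps and optimized coefficients affect only the constant.

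The results concern linear autonomous problems, an exact FP, time-invariant two-level iterations, and convergence that is uniform in the final time. Sharp bounds for a fixed finite horizon and for multilevel cycles are not addressed here.
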